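\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\HH}{\mathbb H}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\dH}{d_{\mathrm H}}
\newcommand{\norm}[1]{\lVert #1\rVert}
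\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[An elementary proof of the Carnot shape theorem]
{An Elementary Proof of the Nonconvex Carnot Shape Theorem for Branching
Random Walks on the Heisenberg Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hu, Li and Sun proved that the rescaled ancestral paths of a supercritical
branching random walk on the discrete Heisenberg group converge in Hausdorff
distance, almost surely on survival, and that the endpoints of the limiting
paths form a nonconvex set. We give short proofs of both statements.

Convergence follows from Cram\'er's theorem on blocks of fixed length and a
linear inequality for generating functions. The argument needs only a finite
offspring mean, so the \(N\log N\) hypothesis can be dropped. Nonconvexity
follows from one rearrangement of velocities, valid for all offspring means at
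once, and uses no isoperimetric inequality.
\end{abstract}

\maketitle

\section{Introduction}

Why does a branching population in the Heisenberg group have a limit shape,
and why is that shape never convex? Both facts are due to Hu, Li and Sun
\cite{HLS}, who derive the first from sample path large deviations and
branching martingales, and the second from exact solutions of anisotropic
isoperimetric problems. We show that each has an elementary explanation.

\subsection*{Action constraints and the area lift}

The particles form a Galton--Watson tree whose offspring number \(N\) has mean
\(\rho>1\). They move in
\[
  \HH(\ZZ)=\ZZ^3,\qquad (x,y,z)(a,b,c)=(x+a,y+b,z+c+xb),
\]
by independent steps, uniform on \((\pm1,0,0)\) and \((0,\pm1,0)\). In
generation \(n\) the two horizontal coordinates are divided by \(n\) and the
central coordinate by \(n^2\).

Two functionals of a planar path \(\omega=(x,y)\) govern the limit. With \(L\)
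the Cram\'er transform of a horizontal step, they are the action and the area,
\begin{equation}\label{eq:action-area}
  J_t(\omega):=\int_0^tL(\dot\omega(s))\dd s,
  \qquad
  A_t(\omega):=\int_0^tx(s)\dot y(s)\dd s.
\end{equation}
A path starting at the origin is \emph{admissible} if
\(J_t(\omega)\le t\log\rho\) for all \(t\in[0,1]\). Its \emph{area lift} is
the path \(t\mapsto(\omega(t),A_t(\omega))\) in \(\RR^3\).

\subsection*{Main results (i): Convergence of paths and positions}

Almost surely on survival, the set of rescaled ancestral paths converges to the
set of area lifts of admissible paths (Theorem~\ref{thm:shape}). Hence the
rescaled positions converge to the set \(\cR_\rho\) of endpoints of these
lifts. This is the principal result of \cite{HLS}, where it is proved under the
assumption \(\EE[N\log_+N]<\infty\). Here \(\rho<\infty\) suffices.

\subsection*{Main results (ii): Nonconvexity}

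The set \(\cR_\rho\) is nonconvex for every \(\rho>1\), and so is its
projection onto the first and third coordinates
(Theorem~\ref{thm:nonconvex}). The paper \cite{HLS} also contains exact fiber
formulas, an analysis of the maximal height as a function of \(\rho\), and
finite generation corrections. We neither use nor reprove those results.

\subsection*{Proof ideas}

The area lift is Lipschitz on paths of bounded speed. We therefore prove
convergence in the plane and apply the lift once, at the end. An inadmissible
path violates an action constraint on some finite time grid, and the
exponential Markov inequality then excludes a neighborhood of it.

To follow an admissible path, cut time into blocks of fixed length and keep the
lineages that have roughly the right displacement in each block. They form a
branching process with finitely many offspring laws. Near zero, the map that
carries a survival probability back across one block is bounded below by a
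linear function. Admissibility says that all initial products of the slopes are
at least one. A backward induction thus bounds the survival probability from
below, uniformly in the number of blocks (Lemma~\ref{lem:survival}). This
induction replaces the exponential tilt, the \(L^p\) martingale estimate and
the offspring truncation in \cite[Section~4]{HLS}. The theorems of Mogulskii
and Kesten--Stigum are not needed either.

For nonconvexity, symmetry shows that a convex \(\cR_\rho\) would have a
highest point on the central axis. A closed path would then maximize the area.
But a closed path spends part of its motion bringing \(x\) back to zero.
Redirecting that motion along the \(y\) axis costs the same action and produces
more area (Lemma~\ref{lem:rearrangement}). This replaces the Wulff inequality,
the construction of an optimal loop and the separate computation for
\(\rho\ge4\) in \cite[Section~5]{HLS}.

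\subsection*{Relation to earlier work}

The model, the limit sets and the two theorems come from \cite{HLS}, whose
notation we largely keep. Lemma~\ref{lem:area} is a version of
\cite[Lemmas~3.3 and~3.4]{HLS}, and we include its proof. Two ingredients of
our nonconvexity argument also appear there: the pairing of \(\omega\) with
\(-\omega\), and the replacement of velocity components by their absolute
values, which \cite[Section~6]{HLS} uses to study the maximal height. The step
we add is to sort the two components after \(\abs x\) has reached its maximum.
For \(\rho\ge4\) the limit shape is a sub-Finsler ball of the kind described by
Duchin and Mooney \cite{DuchinMooney}.

The convex shape theorem in Euclidean space goes back to Biggins
\cite{Biggins1978}. Action constraints at all intermediate times occur in the
work of Git \cite{Git} and Harris and Roberts \cite{HarrisRoberts} on branching
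Brownian motion, and in that of Mallein \cite{Mallein} on time inhomogeneous
walks. From \cite{HarrisRoberts} we take two devices that \cite{HLS} also uses:
shrinking velocities slightly to gain action, and letting the population grow
freely for a short time to obtain many independent attempts.

Selecting lineages block by block is the classical embedded process method of
Kingman \cite{Kingman} and Biggins \cite{Biggins1977}, applied here with a
velocity that changes in time. Survival in a varying environment was estimated
through generating functions by Agresti \cite{Agresti}, under second moment
assumptions; see also \cite{BromanMeester,Lyons}. Lemma~\ref{lem:survival} is a
simple estimate of this type, in which first moments suffice because only
finitely many laws occur. The grid approximation of the action and the covering
argument for the upper bound are standard in large deviation theory \cite{DZ}.

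\subsection*{Organization}

The precise statements are in Section~\ref{sec:model}.
Section~\ref{sec:prelim} lists the classical inputs and proves two
deterministic lemmas. Convergence is proved in Section~\ref{sec:convergence}
and nonconvexity in Section~\ref{sec:geometry}. These two sections are
independent of each other.

\section{Model and main results}\label{sec:model}

We first define the random sets, then their deterministic limits, and then
state the two theorems.

\subsection{The model and its ancestral paths}

Let \(\mathbb T\) be a Galton--Watson tree with offspring number \(N\). Our
only assumption is
\begin{equation}\label{eq:assumption}
  1<\rho:=\EE N<\infty.
\end{equation}
Write \(\cS\) for the event that \(\mathbb T\) is infinite, \(\cN_k\) for the
size of generation \(k\), \(\abs u\) for the generation of a particle \(u\),
and \(u_k\) for its ancestor in generation \(k\).

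Let \(\xi_1,\xi_2,\ldots\) be independent and uniform on
\(\{(\pm1,0),(0,\pm1)\}\). The edge leading to a particle \(u\) carries an
increment \(\xi_u=(\xi_u^{(1)},\xi_u^{(2)})\) with the same law. These
increments are independent of each other and of \(\mathbb T\). The position
\((X_u,Y_u,Z_u)\) of \(u\) is the ordered product in \(\HH(\ZZ)\) of the
elements \((\xi_{u_k},0)\), \(1\le k\le\abs u\). Thus
\[
  H_u:=(X_u,Y_u)=\sum_{k=1}^{\abs u}\xi_{u_k},
  \qquad
  Z_u=\sum_{k=1}^{\abs u}X_{u_{k-1}}\xi_{u_k}^{(2)}.
\]
For \(\abs u=n\ge1\), define \(\omega_u\) and \(\zeta_u\) on \([0,1]\) by
linear interpolation of
\[
  \omega_u(k/n)=H_{u_k}/n,\qquad \zeta_u(k/n)=Z_{u_k}/n^2,
  \qquad 0\le k\le n.
\]
The pair \((\omega_u,\zeta_u)\) belongs to \(\cX:=C([0,1];\RR^3)\), where
distance is the largest of the three coordinatewise uniform distances. Put
\[
  \cQ_n:=\{(\omega_u,\zeta_u):\abs u=n\},
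  \qquad
  \cR_n:=\{(X_u/n,Y_u/n,Z_u/n^2):\abs u=n\}.
\]
We write \(\dH\) for Hausdorff distance, using the Euclidean metric on
\(\RR^3\).

\subsection{The almost sure shape theorem}

For \(\theta,v\in\RR^2\), let
\[
  \psi(\theta):=\log\EE\e^{\ip{\theta}{\xi_1}}
  =\log\frac{\cosh\theta^{(1)}+\cosh\theta^{(2)}}2,
  \qquad
  L(v):=\sup_{\theta\in\RR^2}\{\ip{\theta}{v}-\psi(\theta)\}.
\]
Let \(\cC_\rho\) be the set of absolutely continuous
\(\omega:[0,1]\to\RR^2\) such that \(\omega(0)=0\) and
\(J_t(\omega)\le t\log\rho\) for all \(t\in[0,1]\), in the notation of
\eqref{eq:action-area}. With \(q_\omega(t):=(\omega(t),A_t(\omega))\), set
\[
  \cQ_\rho:=\{q_\omega:\omega\in\cC_\rho\},
  \qquad
  \cR_\rho:=\{q_\omega(1):\omega\in\cC_\rho\},
  \qquad
  \Gamma_\rho:=\sup_{\omega\in\cC_\rho}A_1(\omega).
\]
The next two statements are \cite[Theorem~2.2 and Corollaries~2.3--2.4]{HLS}
without the logarithmic moment condition.

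\begin{theorem}[Path space shape theorem]\label{thm:shape}
Under \eqref{eq:assumption}, \(\cQ_\rho\) is a nonempty compact subset of
\(\cX\), and
\[
  \dH(\cQ_n,\cQ_\rho)\longrightarrow0
  \qquad\text{almost surely on }\cS.
\]
\end{theorem}

\begin{corollary}[Positions and the central maximum]\label{cor:spatial}
Under \eqref{eq:assumption}, \(\cR_\rho\) is nonempty and compact. Almost
surely on \(\cS\), we have \(\dH(\cR_n,\cR_\rho)\to0\), the support functions
of \(\cR_n\) converge to that of \(\cR_\rho\) uniformly on the unit ball, and
\(n^{-2}\max_{\abs u=n}Z_u\to\Gamma_\rho\).
\end{corollary}

\subsection{Nonconvexity of the limit shape}

The second theorem contains \cite[Theorem~2.5]{HLS}. It shows that
\(\cR_\rho\) stays below its maximal height on the whole plane \(a=0\).

\begin{theorem}[Nonconvexity for every offspring mean]\label{thm:nonconvex}
Let \(\rho>1\). Then \(\Gamma_\rho>0\), and
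\begin{equation}\label{eq:gap}
  c+\frac{c^2}2\le\Gamma_\rho
  \qquad\text{whenever }(0,b,c)\in\cR_\rho.
\end{equation}
Neither \(\cR_\rho\) nor its image under \((a,b,c)\mapsto(a,c)\) is convex.
\end{theorem}

\section{Probabilistic and path space preliminaries}\label{sec:prelim}

After recalling the classical facts that we use, we express admissibility in
terms of finite grids and check that the area lift is Lipschitz.

\subsection{Classical inputs}

We quote two textbook results. The first is the lower bound in Cram\'er's
theorem \cite[Theorem~2.2.30]{DZ}: for every open \(G\subset\RR^2\) and every
\(v\in G\),
\begin{equation}\label{eq:cramer}
  \liminf_{\ell\to\infty}\frac1\ell
  \log\PP\Bigl(\frac{\xi_1+\cdots+\xi_\ell}{\ell}\in G\Bigr)\ge-L(v).
\end{equation}

The second is the extinction theorem for Galton--Watson processes
\cite[Chapter~I]{AthreyaNey}. Let \(f(s):=\EE s^N\), and let \(f_g\) be its
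\(g\)th iterate, so that \(f_g(s)=\EE s^{\cN_g}\). If \(\rho>1\), then the
extinction probability \(s_*\) satisfies \(s_*<1\) and \(f'(s_*)<1\), and
\(f_g(s)\to s_*\) for every \(s\in[0,1)\). In particular, \(f_g(s)\) and
\(f_g(0)\) eventually stay in an interval on which \(f\) is a strict
contraction. So for each \(s\in[0,1)\) there are \(C<\infty\) and
\(\kappa\in(0,1)\) with
\begin{equation}\label{eq:small-population}
  \EE[s^{\cN_g};\,\cN_g>0]=f_g(s)-f_g(0)\le C\kappa^g,
  \qquad g\ge0.
\end{equation}

We also use the many to one identity, which here follows by conditioning on
\(\mathbb T\): for \(F\ge0\),
\begin{equation}\label{eq:many-to-one}
  \EE\sum_{\abs u=k}F(\xi_{u_1},\ldots,\xi_{u_k})
  =\rho^k\,\EE F(\xi_1,\ldots,\xi_k).
\end{equation}

\subsection{Admissibility on finite grids}

As a supremum of affine functions, \(L\) is convex and lower semicontinuous.
Since \(\psi\ge\psi(0)=0\), we have \(L\ge L(0)=0\), and hence
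\begin{equation}\label{eq:shrink}
  L(rv)\le rL(v),\qquad 0<r\le1.
\end{equation}
The bounds
\(\norm\theta_\infty-\log4\le\psi(\theta)\le\norm\theta_\infty\) show that
\(L(v)\le\log4\) if \(\norm v_1\le1\), and that \(L(v)=\infty\) otherwise.
Therefore \(\cC_\rho\) is contained in
\[
  \cK:=\bigl\{\omega:[0,1]\to\RR^2:\ \omega(0)=0,\
  \norm{\omega(t)-\omega(s)}_1\le\abs{t-s}\text{ for all }s,t\bigr\}.
\]
Every \(\omega_u\) also lies in \(\cK\). By the Arzel\`a--Ascoli theorem,
\(\cK\) is compact for the norm \(\norm\omega:=\sup_t\norm{\omega(t)}_1\). For
\(\omega\in\cK\) and \(1\le i\le m\), define the grid velocity
\[
  v_{i,m}(\omega):=m\bigl\{\omega(i/m)-\omega((i-1)/m)\bigr\}.
\]

\begin{lemma}\label{lem:grid}
A path \(\omega\in\cK\) belongs to \(\cC_\rho\) if and only if
\begin{equation}\label{eq:grid}
  \sum_{i=1}^jL(v_{i,m}(\omega))\le j\log\rho
  \qquad\text{for all integers }1\le j\le m.
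\end{equation}
The set \(\cC_\rho\) is nonempty and compact.
\end{lemma}

\begin{proof}
By Jensen's inequality the sum is at most \(mJ_{j/m}(\omega)\), so
\eqref{eq:grid} is necessary. Conversely,
\(v_{\lceil ms\rceil,m}(\omega)\to\dot\omega(s)\) at every \(s\in(0,1)\) where
\(\omega\) is differentiable. Lower semicontinuity, Fatou's lemma and
\eqref{eq:grid} then give
\[
  J_t(\omega)
  \le\liminf_{m\to\infty}\int_0^tL(v_{\lceil ms\rceil,m}(\omega))\dd s
  \le\lim_{m\to\infty}\frac{\lceil mt\rceil}m\log\rho=t\log\rho.
\]
Finally, each inequality in \eqref{eq:grid} defines a closed subset of \(\cK\)
that contains the zero path.
\end{proof}

\subsection{The area lift}

The following lemma reduces Theorem~\ref{thm:shape} to a planar statement.

\begin{lemma}\label{lem:area}
The map \(\omega\mapsto q_\omega\) from \(\cK\) to \(\cX\) is Lipschitz with
constant \(3\). Moreover, \((\omega_u,\zeta_u)=q_{\omega_u}\) whenever
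\(\abs u=n\ge1\).
\end{lemma}

\begin{proof}
For \(\omega=(x,y)\) and \(\tilde\omega=(\tilde x,\tilde y)\) in \(\cK\),
integration by parts gives
\[
  A_t(\omega)-A_t(\tilde\omega)
  =\int_0^t(x-\tilde x)\dd y+\tilde x(t)\{y(t)-\tilde y(t)\}
   -\int_0^t(y-\tilde y)\dd\tilde x.
\]
Each term has absolute value at most \(\norm{\omega-\tilde\omega}\).

Now let \((x,y)=\omega_u\). On \(((k-1)/n,k/n)\), either
\(\dot y=\xi_{u_k}^{(2)}\) vanishes or \(x\) is constant. In both cases
\(x\dot y=X_{u_{k-1}}\xi_{u_k}^{(2)}/n\), which is the slope of \(\zeta_u\).
\end{proof}

\section{Path space convergence}\label{sec:convergence}

Throughout this section we assume \eqref{eq:assumption} and work with the
horizontal paths
\[
  \cW_n:=\{\omega_u:\abs u=n\}\subset\cK.
\]
We show that \(\cW_n\) comes close to each admissible path and stays away from
each inadmissible one. Compactness then gives Theorem~\ref{thm:shape}.

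\subsection{Following an admissible path by blocks}

\begin{proposition}[Inner coverage]\label{prop:inner}
Let \(\omega\in\cC_\rho\) and \(0<\eps<1\). Almost surely on \(\cS\), every
sufficiently late generation contains a particle \(u\) with
\(\norm{\omega_u-\omega}\le9\eps\).
\end{proposition}

The proof rests on a survival estimate that is uniform in the length of the
process.

\begin{lemma}\label{lem:survival}
Let \(B_1,\ldots,B_m\) be random variables with values in
\(\{0,1,2,\ldots\}\). Suppose that
\[
  0<\alpha_j<\EE B_j
  \quad\text{and}\quad
  \alpha_1\cdots\alpha_j\ge1,
  \qquad 1\le j\le m.
\]
Consider a branching process that starts from one individual and reproduces
according to the law of \(B_1\) for \(k\) generations, then according to that
of \(B_2\) for \(k\) generations, and so on. There is \(\lambda\in(0,1)\),
independent of \(k\ge1\), such that generation \(mk\) is nonempty with
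probability at least \(\lambda\).
\end{lemma}

\begin{proof}
The function \(\Phi_i(s):=1-\EE(1-s)^{B_i}\) is nondecreasing on \([0,1]\),
with \(\Phi_i(0)=0\) and \(\Phi_i'(0+)=\EE B_i>\alpha_i\). Choose
\(\lambda\in(0,1)\) such that
\begin{equation}\label{eq:linear}
  \Phi_i(s)\ge\alpha_is,\qquad 0\le s\le\lambda,\quad 1\le i\le m.
\end{equation}
For \(0\le r\le mk\), put \(\Pi_r:=\prod_{h=1}^r\alpha_{\lceil h/k\rceil}\).
Writing \(r=(j-1)k+d\) with \(1\le j\le m\) and \(0\le d\le k\), we see that
\[
  \Pi_r=(\alpha_1\cdots\alpha_{j-1})^{k-d}(\alpha_1\cdots\alpha_j)^d\ge1.
\]
Let \(p_r\) be the probability that a given individual of generation \(r\) has
a descendant in generation \(mk\), with \(p_{mk}=1\). We claim that
\(p_r\ge\lambda/\Pi_r\). This is clear for \(r=mk\). If it holds for some
\(r\ge1\), then the branching property and \eqref{eq:linear}, which applies
because \(\lambda/\Pi_r\le\lambda\), give
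\[
  p_{r-1}=\Phi_{\lceil r/k\rceil}(p_r)
  \ge\Phi_{\lceil r/k\rceil}(\lambda/\Pi_r)
  \ge\alpha_{\lceil r/k\rceil}\lambda/\Pi_r=\lambda/\Pi_{r-1}.
\]
Hence \(p_0\ge\lambda\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inner}]
\emph{Choice of the blocks.}
Fix an integer \(m\ge1/\eps\) and put \(v_i:=v_{i,m}(\omega)\). A
\emph{block} consists of \(\ell\) consecutive edges on a line of descent. Say
that it \emph{fits} \(v_i\) if the average of its increments lies in
\[
  G_i:=\{v\in\RR^2:\norm{v-v_i}_1<2\eps\}.
\]
Let \(B_i\) be the number of blocks that start at the root and fit \(v_i\).
Since \(\norm{v_i}_1\le1\), the value \(L(v_i)\) is finite and \(G_i\) contains
\((1-\eps)v_i\). By \eqref{eq:many-to-one}, \eqref{eq:cramer} and
\eqref{eq:shrink},
\[
  \liminf_{\ell\to\infty}\frac1\ell\log\EE B_i
  \ge\log\rho-(1-\eps)L(v_i)>(1-\eps)\{\log\rho-L(v_i)\}.
\]
We may therefore fix \(\ell\) so that
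\[
  \EE B_i>\alpha_i:=\bigl(\rho\,\e^{-L(v_i)}\bigr)^{(1-\eps)\ell},
  \qquad 1\le i\le m.
\]
By \eqref{eq:grid}, \(\alpha_1\cdots\alpha_j\ge1\) for all \(j\le m\). Let
\(\lambda\) be the constant of Lemma~\ref{lem:survival}.

\emph{Existence of a good line.}
Given \(n\), put
\[
  k:=\Bigl\lfloor\frac{(1-\eps)n}{m\ell}\Bigr\rfloor,
  \qquad T:=mk\ell,\qquad g:=n-T.
\]
For large \(n\) we have \(k\ge1\) and \(\eps n\le g\le2\eps n\). Call a line of
descent with \(T\) edges \emph{good} if, when it is cut into \(mk\) blocks, the
first \(k\) fit \(v_1\), the next \(k\) fit \(v_2\), and so on.

Start from any particle and, every \(\ell\) generations, keep only the
descendants that have met these requirements so far. Whether a block fits
depends only on its own increments, so the result is the branching process of
Lemma~\ref{lem:survival}. Given the first \(g\) generations, each particle of
generation \(g\) thus starts a good line with probability at least \(\lambda\),
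independently of the others. By \eqref{eq:small-population},
\[
  \PP(\cN_g>0\text{ and no good line starts in generation }g)
  \le\EE[(1-\lambda)^{\cN_g};\,\cN_g>0]\le C\kappa^{\eps n}.
\]
This is summable in \(n\). By the Borel--Cantelli lemma, almost surely on
\(\cS\), for all large \(n\) there is a good line from generation \(g\) to some
particle \(u\) of generation \(n\).

\emph{Distance to the target.}
For \(0\le j\le m\) we have \(k\ell(v_1+\cdots+v_j)=T\omega(j/m)\). Summing
over the first \(jk\) blocks of the good line gives
\[
  \norm{H_{u_{g+jT/m}}-H_{u_g}-T\omega(j/m)}_1\le2\eps T.
\]
The three vectors on the left are within distance \(g\) of \(n\omega_u(j/m)\),
\(0\) and \(n\omega(j/m)\), respectively. For the first one, this holds because
\(0\le g+jT/m-jn/m\le g\). Hence
\[
  \norm{\omega_u(j/m)-\omega(j/m)}_1\le2\eps+3g/n\le8\eps.
\]
Both paths lie in \(\cK\), and every time is within \(1/(2m)\) of a grid point.
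It follows that \(\norm{\omega_u-\omega}\le8\eps+1/m\le9\eps\).
\end{proof}

\subsection{Excluding an inadmissible path}

The opposite estimate is a first moment bound, taken at a time when an action
constraint fails.

\begin{proposition}[Outer containment]\label{prop:outer}
Every \(\omega\in\cK\setminus\cC_\rho\) has an open neighborhood \(U\) in
\(\cK\) such that, almost surely, \(\cW_n\cap U=\varnothing\) for all large
\(n\).
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:grid} and the definition of \(L\), there are \(j\le m\),
vectors \(\theta_1,\ldots,\theta_j\in\RR^2\) and \(\eta>0\) such that
\(\omega\) lies in the open set
\[
  U:=\Bigl\{\gamma\in\cK:\frac1m\sum_{i=1}^j
  \bigl\{\ip{\theta_i}{v_{i,m}(\gamma)}-\psi(\theta_i)-\log\rho\bigr\}
  >\eta\Bigr\}.
\]
Put \(k_i:=\lfloor in/m\rfloor\). For a particle \(w\) of generation \(k_j\),
let
\[
  F(w):=\sum_{i=1}^j\Bigl\{\ip{\theta_i}{H_{w_{k_i}}-H_{w_{k_{i-1}}}}
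  -(k_i-k_{i-1})\bigl(\psi(\theta_i)+\log\rho\bigr)\Bigr\}.
\]
Then \(\EE\sum_{\abs w=k_j}\e^{F(w)}=1\) by \eqref{eq:many-to-one}. If
\(\abs u=n\), the rounding errors satisfy
\(\norm{H_{u_{k_i}}-n\omega_u(i/m)}_1\le1\) and
\(\abs{k_i-k_{i-1}-n/m}\le1\). So \(\omega_u\in U\) implies
\(F(u_{k_j})\ge\eta n-C\), with \(C\) depending only on \(\rho\) and
\(\theta_1,\ldots,\theta_j\). Markov's inequality gives
\[
  \PP(\cW_n\cap U\ne\varnothing)\le\e^{C-\eta n},
\]
and the Borel--Cantelli lemma finishes the proof.
\end{proof}

\subsection{Proof of the shape theorem and its corollary}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Fix \(0<\eps<1\). The paths of \(\cK\) at distance at least \(\eps\) from
\(\cC_\rho\) form a compact set, which is covered by finitely many of the
neighborhoods in Proposition~\ref{prop:outer}. Almost surely, for large \(n\),
every path of \(\cW_n\) is therefore within \(\eps\) of \(\cC_\rho\).

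Next apply Proposition~\ref{prop:inner} to each member of a finite \(\eps\) net
of the compact set \(\cC_\rho\). Almost surely on \(\cS\), for large \(n\),
every path of \(\cC_\rho\) is within \(10\eps\) of \(\cW_n\). Letting
\(\eps\downarrow0\) along a sequence shows that \(\dH(\cW_n,\cC_\rho)\to0\)
almost surely on \(\cS\).

By Lemma~\ref{lem:area}, \(\cQ_n\) and \(\cQ_\rho\) are the images of \(\cW_n\)
and \(\cC_\rho\) under a map with Lipschitz constant \(3\). Thus \(\cQ_\rho\)
is nonempty and compact, and
\(\dH(\cQ_n,\cQ_\rho)\le3\,\dH(\cW_n,\cC_\rho)\to0\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spatial}]
The sets \(\cR_n\) and \(\cR_\rho\) are the images of \(\cQ_n\) and
\(\cQ_\rho\) under the Lipschitz map \(q\mapsto q(1)\). This gives compactness
and Hausdorff convergence. For \(\norm z_2\le1\), the Cauchy--Schwarz
inequality yields
\[
  \Bigl|\max_{p\in\cR_n}\ip zp-\max_{p\in\cR_\rho}\ip zp\Bigr|
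  \le\dH(\cR_n,\cR_\rho).
\]
The case \(z=(0,0,1)\) is the assertion about the central maximum.
\end{proof}

\section{Geometry of the limit shape}\label{sec:geometry}

This section proves Theorem~\ref{thm:nonconvex}. The proof uses the fact that
\(\psi\), and hence \(L\), is unchanged when a coordinate changes sign or the
two coordinates are exchanged.

\subsection{A rearrangement of velocities}

\begin{lemma}\label{lem:rearrangement}
Let \(\omega=(x,y)\in\cC_\rho\) satisfy \(x(1)=0\), and put
\(x_*:=\max_t\abs{x(t)}\). Then
\[
  A_1(\omega)+\frac{x_*^2}2\le\Gamma_\rho.
\]
\end{lemma}

\begin{proof}
Choose \(\tau\) with \(\abs{x(\tau)}=x_*\). Let \(\gamma=(\gamma_1,\gamma_2)\)
start at the origin and have velocity
\[
  \dot\gamma:=
  \begin{cases}
    (\abs{\dot x},\abs{\dot y})&\text{on }[0,\tau],\\[1mm]
    \bigl(\min\{\abs{\dot x},\abs{\dot y}\},
          \max\{\abs{\dot x},\abs{\dot y}\}\bigr)&\text{on }(\tau,1].
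  \end{cases}
\]
Then \(L(\dot\gamma)=L(\dot\omega)\) almost everywhere, so
\(\gamma\in\cC_\rho\).

On \([0,\tau]\) we have \(\gamma_1\ge\abs x\), and therefore
\(\gamma_1\dot\gamma_2\ge x\dot y\). On \((\tau,1]\) we have
\(\gamma_1\ge\gamma_1(\tau)\ge x_*\), and \(\dot\gamma_2\) dominates both
\(\abs{\dot y}\) and \(\abs{\dot x}\). Hence, almost everywhere on this
interval,
\[
  \gamma_1\dot\gamma_2-x\dot y
  \ge(x_*-\abs x)\dot\gamma_2
  \ge(x_*-\abs x)\abs{\dot x}
  \ge\frac12\frac{\mathrm d}{\mathrm dt}(x_*-\abs x)^2.
\]
The function \(x_*-\abs x\) equals \(0\) at time \(\tau\) and \(x_*\) at time
\(1\). Integrating gives \(A_1(\gamma)-A_1(\omega)\ge x_*^2/2\), and
\(A_1(\gamma)\le\Gamma_\rho\).
\end{proof}

\subsection{Proof of nonconvexity}

\begin{proof}[Proof of Theorem~\ref{thm:nonconvex}]
For small \(r>0\), \eqref{eq:shrink} gives
\(L(r/2,r/2)\le r\log4\le\log\rho\). The straight path with this velocity is
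admissible and has area \(r^2/8\), so \(\Gamma_\rho>0\).

Suppose that \(\omega=(x,y)\in\cC_\rho\) and \(q_\omega(1)=(0,b,c)\). Since
\(\abs{\dot y}\le1\), we have \(\abs c\le\max_t\abs{x(t)}\). Thus
Lemma~\ref{lem:rearrangement} gives \eqref{eq:gap}.

By Lemmas~\ref{lem:grid} and~\ref{lem:area}, some \(\omega\in\cC_\rho\) has
\(A_1(\omega)=\Gamma_\rho\). Let \((a,b):=\omega(1)\). The path \(-\omega\) is
also admissible and has the same area, so
\[
  (a,b,\Gamma_\rho)\in\cR_\rho
  \qquad\text{and}\qquad
  (-a,-b,\Gamma_\rho)\in\cR_\rho.
\]
The midpoint of these two points is \((0,0,\Gamma_\rho)\). But \eqref{eq:gap}
and \(\Gamma_\rho>0\) show that \(\cR_\rho\) has no point with first coordinate
\(0\) and third coordinate \(\Gamma_\rho\). Hence neither \(\cR_\rho\) nor its
projection onto these two coordinates is convex.
\end{proof}

\end{document}
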